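\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\title{On Local Connectivity and the $k$-Linkage Problem for $H$-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\bf $H$-free} if its underlying graph has no induced subgraph isomorphic to the graph $H$. A class of digraphs is {\bf locally $k$-linked} if, for some integer $N$, any $k$ pairs of terminals in a member of the class can be joined by disjoint directed paths whenever each pair on its own is joined by $N$ internally disjoint directed paths. No connectivity is assumed for the rest of the digraph. Bang-Jensen proved that the class of semicomplete digraphs is locally $2$-linked, and Chen, Bang-Jensen, Yan and Zhou extended this to split digraphs. In this paper, we settle the question for every $k$ and every forbidden graph $H$. If $H$ is a disjoint union of paths, then the class of $H$-free digraphs is locally $k$-linked, with $N$ polynomial in $k$. For every other $H$, it is not even locally $2$-linked. The positive part covers split digraphs, semicomplete multipartite digraphs and digraphs of bounded independence number.
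\end{abstract}

\section{Introduction}

Let $s_1,t_1,\dots,s_k,t_k$ be distinct vertices of a digraph $D$, called {\bf terminals}. A {\bf linkage} for these terminals consists of disjoint paths $R_1,\dots,R_k$ such that $R_i$ goes from $s_i$ to $t_i$. The digraph is {\bf $k$-linked} if a linkage exists for every choice of terminals. It is {\bf $k$-strong} if it has more than $k$ vertices and stays strongly connected when fewer than $k$ vertices are deleted.

For undirected graphs, connectivity $10k$ is enough to force $k$-linkedness \cite{TW}. Thomassen \cite{T80} conjectured that large strong connectivity has the same effect in digraphs, and later refuted this already for $k=2$ \cite{T91}. Attention then moved to special classes. Highly strong tournaments are $k$-linked \cite{T84}, and a bound linear in $k$ suffices \cite{Pok}. Zhou, Bang-Jensen and Yan \cite{ZBY} treated semicomplete compositions and $l$-quasi-transitive digraphs. Very recently, Zhou and Gao \cite{ZG} proved that every $O(a^5\log^2(a+1)\,k)$-strong digraph with independence number at most $a$ is $k$-linked.

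All these results assume that the whole digraph is highly connected. For two pairs, much less is needed in some classes. The {\bf local connectivity} $\kappa_i$ of the $i$-th pair is the maximum number of internally disjoint $(s_i,t_i)$-paths that avoid the other terminals. A digraph is {\bf semicomplete} if every two of its vertices are adjacent, and it is {\bf split} if its vertices can be partitioned into an independent set and a set inducing a semicomplete digraph.

\begin{theorem}\cite{BJ,CBYZ}\label{thm:known}
Let $s_1,t_1,s_2,t_2$ be terminals in a digraph $D$. A linkage exists if $D$ is semicomplete, $\kappa_1\ge3$ and $\kappa_2\ge2$. It also exists if $D$ is split, $\kappa_1\ge3$ and $\kappa_2\ge4$.
\end{theorem}

The second statement is due to Chen, Bang-Jensen, Yan and Zhou \cite{CBYZ}. They used it to show that $6$-strong split digraphs are $2$-linked, which answered a question of Bang-Jensen and Wang \cite{BW}. By Menger's theorem, a statement of this type says that, if there is no linkage, then a few vertices separate one of the pairs. It is therefore an approximate Menger theorem for linkages, and it is natural to ask where such a theorem holds.

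We call a class of digraphs {\bf locally $k$-linked} if there is an integer $N$ such that, in every member of the class, any terminals with $\kappa_1,\dots,\kappa_k\ge N$ have a linkage. For a graph $H$, a digraph is {\bf $H$-free} if its underlying graph has no induced copy of $H$. A {\bf linear forest} is a disjoint union of paths. Our main result is the following dichotomy.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph. If $H$ is a linear forest, then the class of $H$-free digraphs is locally $k$-linked for every $k$. Otherwise it is not locally $2$-linked.
\end{theorem}

For fixed $H$, the required local connectivity is polynomial in $k$. For positive integers $k$ and $\ell$, put
\[
f(k,\ell)=k\,\bigl(10^5k^4\ell^7\bigr)^{\ell+2}.
\]

\begin{theorem}\label{thm:main}
Let $D$ be a digraph whose underlying graph has no induced path of length greater than $\ell$, and let $s_1,t_1,\dots,s_k,t_k$ be terminals in $D$. If $\kappa_i\ge f(k,\ell)$ for every $i\in[k]$, then the terminals have a linkage. In particular, if $D$ is $(f(k,\ell)+2k)$-strong, then $D$ is $k$-linked.
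\end{theorem}

Induced paths have length at most $3$ in a split graph, at most $2$ in a complete multipartite graph, and at most $2a-1$ in a graph with independence number at most $a$. This gives the next corollary. We know of no earlier result in the literature that covers any of its three cases for general $k$.

\begin{corollary}\label{cor:classes}
For every $k$, the following classes are locally $k$-linked: split digraphs, semicomplete multipartite digraphs, and digraphs with independence number at most $a$, for each fixed $a$.
\end{corollary}

Theorem~\ref{thm:main} follows from a result about arbitrary digraphs, in which only the given paths are restricted. A path $P$ in $D$ is {\bf $\ell$-compact} if it is minimal (no shorter path with the same ends exists in $D\langle V(P)\rangle$) and its ends are at distance at most $\ell$ in the underlying graph of $D\langle V(P)\rangle$.

\begin{theorem}\label{thm:compact}
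Let $D$ be a digraph. For each $i\in[k]$, let $\mathcal P_i$ be a family of $f(k,\ell)$ pairwise disjoint $\ell$-compact paths in $D$. Then $D$ has disjoint paths $R_1,\dots,R_k$ such that $R_i$ goes from the initial vertex of a path in $\mathcal P_i$ to the terminal vertex of a path in $\mathcal P_i$.
\end{theorem}

Paths from different families may intersect arbitrarily here, and they may be arbitrarily long.

The closest earlier argument is that of Zhou and Gao \cite{ZG}. They fix short paths, close them into cycles by one application of Menger's theorem, and then recover the prescribed pairing. Our proof ends with a step of this kind. A related combination of two oppositely directed linkages appears in \cite{MMPRS}. In \cite{ZG}, the hypothesis of Menger's theorem comes directly from the connectivity of $D$. In our setting $D$ need not be strong, and deleting a few vertices can destroy the cycles that we need. The main work is to choose the paths so that Menger's theorem still applies.

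The paper is organized as follows. Section~\ref{sec:prelim} contains the terminology, a lemma on undirected graphs, and the counterexamples needed for Theorem~\ref{thm:dichotomy}. Theorem~\ref{thm:compact} is proved in Section~\ref{sec:compact}, and Theorems~\ref{thm:main} and~\ref{thm:dichotomy} are derived in Section~\ref{sec:derive}. Section~\ref{sec:remarks} lists open problems.

\section{Terminology and Preliminaries}\label{sec:prelim}

We follow \cite{BG} for notation not defined here, and write $[n]=\{1,\dots,n\}$. Digraphs are finite and have no loops or parallel arcs, but cycles of length $2$ are allowed. Paths and cycles in a digraph are directed. A path may consist of a single vertex, and {\bf disjoint} means vertex-disjoint. We write $D\langle X\rangle$ for the subdigraph induced by $X$ and $UG(D)$ for the underlying graph of $D$. A path $x_1x_2\cdots x_m$ is minimal exactly when $D$ has no arc $x_ix_j$ with $j>i+1$.

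\begin{theorem}\cite{Menger} (Menger)\label{thm:menger}
Let $A$ and $B$ be sets of vertices of a digraph. Either there are $r$ disjoint paths from $A$ to $B$, or some set of fewer than $r$ vertices meets every path from $A$ to $B$.
\end{theorem}

We need to know that few vertices of a graph have many neighbours on both sides of a small separator.

\begin{definition}\label{def:splitting}
Let $d$ and $g$ be positive integers. A vertex $x$ of a graph $G$ is {\bf $(d,g)$-splitting} if there are sets $A,B\subseteq N_G(x)$ and $S\subseteq V(G)\setminus\{x\}$ such that $|A|,|B|\ge 9dg$, $|S|\le d$, and no component of $G-x-S$ meets both $A$ and $B$.
\end{definition}

The proof of the next lemma inserts vertices in random order, in the spirit of the sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

\begin{lemma}\label{lem:splitting}
If $d\ge1$ and $g\ge8$, then a graph $G$ on $n$ vertices has at most $16n/g$ vertices that are $(d,g)$-splitting.
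\end{lemma}

\begin{proof}
Let $p=1/(2d)$, and give the vertices independent uniform labels $\tau(v)\in[0,1]$. Insert the vertices with $\tau(v)\le p$ in increasing order of their labels, and follow the components of the graph induced by the inserted vertices. Call a component {\em large} if it has at least $g$ vertices. Call an inserted vertex $x$ a {\em junction} if, just before its insertion, $x$ has two sets of $g$ inserted neighbours such that no component meets both sets.

Suppose that $n'$ vertices are inserted in total. Each of them enters a large component for the first time at most once. So there are at most $n'/g$ steps at which $g$ or more vertices do so. The number of large components can increase only at such a step, and then only by one. Hence there are also at most $n'/g$ steps at which large components merge. If both sets at a junction meet large components, then large components merge. Otherwise the $g$ vertices of one set enter a large component for the first time. Thus there are at most $2n'/g$ junctions, and the expected number of junctions is at most $2pn/g$.

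Now let $x$ be $(d,g)$-splitting, with $A,B,S$ as in Definition~\ref{def:splitting}. The sets $A\setminus S$ and $B\setminus S$ are disjoint, and each has at least $8dg$ vertices. The vertex $x$ is a junction whenever all of the following hold.
\begin{itemize}
\item $p/2<\tau(x)\le p$. This has probability $p/2$.
\item $\tau(v)>p$ for all $v\in S$. This has probability at least $1-pd=1/2$.
\item Each of $A\setminus S$ and $B\setminus S$ has at least $g$ vertices with label at most $p/2$. For each set, the number of such vertices is binomial with mean $\mu\ge2g\ge16$. By Chebyshev's inequality, it is less than $\mu/2$ with probability at most $4/\mu\le1/4$.
\end{itemize}
These events depend on disjoint sets of labels. So $x$ is a junction with probability at least $\frac p2\cdot\frac12\cdot(\frac34)^2\ge p/8$. The lemma follows by comparing this with the bound $2pn/g$.
\end{proof}

The negative part of Theorem~\ref{thm:dichotomy} rests on two modifications of the planar grid, which is the standard obstruction to a $2$-linkage (see \cite{T85}). The {\bf claw} is the graph $K_{1,3}$.

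\begin{proposition}\label{prop:grid}
For all positive integers $N$ and $h$, there are digraphs $D_1$ and $D_2$, each with terminals $s_1,t_1,s_2,t_2$ that satisfy $\kappa_1,\kappa_2\ge N$ and have no linkage, such that $UG(D_1)$ has girth greater than $h$ and $UG(D_2)$ is claw-free.
\end{proposition}

\begin{proof}
Let $D_0$ be the union of the paths $s_1v_{i,1}\cdots v_{i,N}t_1$ for $i\in[N]$ and the paths $s_2v_{1,j}\cdots v_{N,j}t_2$ for $j\in[N]$. Then $\kappa_1=\kappa_2=N$. The digraph $D_0$ can be drawn in a disc with $s_1,s_2,t_1,t_2$ on the boundary in this order, so there is no linkage. Let $D_1$ be obtained by subdividing every arc of $D_0$ with $h$ new vertices.

To obtain $D_2$, first subdivide every arc of $D_0$ twice. For each $v\in V(D_0)$, let $I_v$ and $O_v$ be the resulting sets of in-neighbours and out-neighbours of $v$, and add an arbitrary tournament on each of these sets. Finally, replace each non-terminal $v\in V(D_0)$ by an arc $v^-v^+$, where $I_v$ dominates $v^-$ and $v^+$ dominates $O_v$. Every neighbourhood in $UG(D_2)$ is a union of at most two cliques, so $UG(D_2)$ is claw-free. We still have $\kappa_1=\kappa_2=N$.

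For a non-terminal $v$, every path that enters and then leaves the set $I_v\cup\{v^-,v^+\}\cup O_v$ uses $v^-$. No arc enters $\{s_i\}\cup O_{s_i}$, and no arc leaves $I_{t_i}\cup\{t_i\}$. Contracting all these sets would therefore turn a linkage in $D_2$ into a linkage in $D_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

We first sketch the proof. An $\ell$-compact path can be traversed in a few steps if some arcs may be used backwards. We select a bounded number of paths from each family, and reserve on each of them a set that meets few other paths. Inside this set, the path is replaced by a sequence of subpaths which point alternately forwards and backwards. The backward ones are called links. Using Lemma~\ref{lem:splitting}, we arrange that the other paths provide many ways of returning from the end of each link to its start. Menger's theorem then places all links on disjoint cycles. Instead of traversing a link backwards, we follow its cycle until we reach the corresponding link of a path from the same family. This produces many routes for each family, and a random choice of routes is disjoint with positive probability.

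\vspace{2mm}
\noindent\textbf{Proof of Theorem \ref{thm:compact}.}
Put
\[
N=f(k,\ell),\qquad c=3k^2\ell^3,\qquad K=kc(\ell+1),\qquad g=32k(\ell+1)^2,\qquad \rho=120g\ell K,
\]
and, for $s=0,1,\dots,\ell$,
\[
w_s=k\rho^s,\qquad d_s=4\ell Kw_s,\qquad m_s=9gd_s=36g\ell Kw_s .
\]
Since $K\le6k^3\ell^4$ and $g\le128k\ell^2$, we have $\rho\le10^5k^4\ell^7$. Hence $N\ge\rho^2w_\ell$.

The members of $\mathcal P_1,\dots,\mathcal P_k$ are called {\bf tracks}. A path that belongs to two families counts as two tracks. For each track $P$, fix a path $Z_P$ of length at most $\ell$ between the ends of $P$ in $UG(D\langle V(P)\rangle)$, and call its vertices the {\bf marks} of $P$. A {\bf gap} of $P$ is a maximal subpath that contains no mark. So $P$ has at most $\ell+1$ marks and at most $\ell$ gaps.

The {\bf blocks} of $P$ are the vertex sets of the strong components of $D\langle V(P)\rangle$. Each block is the vertex set of a subpath of $P$. An arc that points backwards along $P$ has both ends in one block. As $P$ is minimal, the only arcs between distinct blocks of $P$ are therefore the arcs of $P$ that join consecutive blocks. Thus $Z_P$ visits the blocks in order, and within each block it joins the first vertex to the last. In particular, $P$ has at most $\ell+1$ blocks, each block contains a mark, and each gap lies within a block.

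Let $G$ be the graph whose vertices are the blocks of all tracks, where two blocks are adjacent if they intersect. Blocks of different tracks count as different vertices. Then $|V(G)|\le k(\ell+1)N$, and each vertex of $D$ lies in at most $k$ blocks.

Let $U$ be a set of blocks, and let $J$ be a subpath of a track that lies in its block $X$. The {\bf contacts} of $J$ with respect to $U$ are the blocks outside $U\cup\{X\}$ that meet $J$. Their number is the {\bf weight} of $J$ with respect to $U$.

\vspace{3mm}
\noindent\textbf{Selecting tracks.}
We select tracks one at a time, in rounds $s=\ell,\ell-1,\dots,0$. Each selected track receives a body and some exits and entrances, defined below. At every moment, $U$ denotes the set of blocks that meet the body of a track selected so far. In round $s$, a track $P$ is {\bf admissible} if the following conditions hold for the current $U$.
\begin{itemize}
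\item[(A1)] $P$ is disjoint from the bodies, exits and entrances of all tracks selected so far.
\item[(A2)] Every gap of $P$ is either {\bf light}, meaning that its weight is at most $w_s$, or {\bf heavy}, meaning that its weight is at least $3m_s$.
\item[(A3)] No block of $P$ is a $(d_s,g)$-splitting vertex of $G-U$.
\end{itemize}
As long as some family with fewer than $c(\ell+1)$ selected tracks contains an admissible track $P$, we select $P$. When there is no such track, the round ends. At most $K$ tracks are selected in total.

When $P$ is selected in round $s$, its {\bf body} $B(P)$ consists of its marks and the vertices of its light gaps. The {\bf exit} of a heavy gap is its shortest initial subpath of weight at least $m_s$. Its {\bf entrance} is its shortest final subpath of weight at least $m_s$. All these weights refer to the set $U$ just before $P$ is selected.

The exit and the entrance each have weight less than $m_s+k$. They are disjoint, since otherwise they would cover the gap and its weight would be less than $2(m_s+k)\le3m_s$. Together with (A1), this shows that
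\begin{equation}\label{eq:disjoint}
\text{the bodies, exits and entrances of the selected tracks are pairwise disjoint.}
\end{equation}
A selection in round $s$ adds at most $\ell w_s+(\ell+1)k\le3\ell w_s$ blocks to $U$. Hence
\begin{equation}\label{eq:growth}
\text{at most $3\ell Kw_s$ blocks are added to $U$ in rounds $s,s-1,\dots,0$ together.}
\end{equation}

\begin{claim}\label{cl:full}
Exactly $c(\ell+1)$ tracks are selected from each family.
\end{claim}

\begin{proof}
Suppose that fewer tracks are selected from $\mathcal P_i$. Then at the end of each round, no track of $\mathcal P_i$ is admissible. Let $U_s$ be the set $U$ at the end of round $s$.

A track that violates (A1) at some time has a block which lies in $U_0$ or was a contact of an exit or entrance when that was defined. By \eqref{eq:growth}, the number of such tracks is at most
\[
3\ell Kw_\ell+2\ell K(m_\ell+k)\le5\ell Km_\ell=180g\ell^2K^2w_\ell<\rho^2w_\ell/2\le N/2 .
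\]
By Lemma~\ref{lem:splitting}, the number of tracks that violate (A3) at the end of some round is at most
\[
(\ell+1)\cdot\frac{16k(\ell+1)N}{g}=\frac N2 .
\]
So some $P\in\mathcal P_i$ satisfies (A1) and (A3) at the end of every round. This track must violate (A2) at the end of each of the $\ell+1$ rounds.

As $P$ has at most $\ell$ gaps, some gap $J$ is neither light nor heavy at the end of two rounds $s>s'$. The weight of $J$ with respect to $U_s$ is greater than $w_s$. By \eqref{eq:growth}, its weight with respect to $U_{s'}$ is then greater than
\[
w_s-3\ell Kw_{s-1}=(120g-3)\ell Kw_{s-1}\ge108g\ell Kw_{s-1}=3m_{s-1}\ge3m_{s'} .
\]
So $J$ is heavy at the end of round $s'$, a contradiction.
\end{proof}

Let $B$ be the union of the bodies of all selected tracks. The next claim replaces the assumption that $D$ is highly strong.

\begin{claim}\label{cl:return}
Let $F^+$ be an exit and $F^-$ an entrance of a selected track $P$, both lying in the same block $X$ of $P$. Let $Z$ be a set of at most $\ell K$ vertices that meets neither $F^+$ nor $F^-$. Then $D-(B\cup Z)$ has a path from the first vertex of $F^+$ to the last vertex of $F^-$.
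\end{claim}

\begin{proof}
Suppose that $P$ was selected in round $s$, and let $U$ be the set of blocks used for this selection. Let $S$ be the set of blocks outside $U\cup\{X\}$ that meet $B\cup Z$. By \eqref{eq:growth},
\[
|S|\le3\ell Kw_s+k\ell K\le d_s .
\]
Each of $F^+$ and $F^-$ has at least $m_s=9gd_s$ contacts with respect to $U$, and these contacts are neighbours of $X$ in $G-U$. By (A3), the graph $G-U-X-S$ has a path from a contact of $F^+$ to a contact of $F^-$.

The blocks on this path avoid $B\cup Z$. Each of them induces a strong subdigraph of $D$, and consecutive ones intersect. So their union induces a strong subdigraph of $D-(B\cup Z)$ that meets both $F^+$ and $F^-$. The paths $F^+$ and $F^-$ avoid $Z$ by assumption and avoid $B$ by \eqref{eq:disjoint}. The claim follows.
\end{proof}

\noindent\textbf{Links and runs.}
We now use the path $Z_P$ to cross the heavy gaps of $P$ without leaving its body.

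\begin{claim}\label{cl:links}
For each selected track $P$, there are an integer $p$ with $0\le p\le\ell$ and paths $W_1,\dots,W_p$ and $L_0,\dots,L_p$ in $D\langle B(P)\rangle$ with the following properties.
\begin{itemize}
\item[(a)] $W_1,\dots,W_p$ are pairwise disjoint.
\item[(b)] On $P$, the initial vertex of $W_j$ directly follows an entrance, and the terminal vertex of $W_j$ directly precedes an exit. This entrance and this exit lie in the same block of $P$.
\item[(c)] $L_0$ starts at the initial vertex of $P$, and $L_p$ ends at the terminal vertex of $P$. For $j\in[p]$, the path $L_{j-1}$ ends at the terminal vertex of $W_j$, and $L_j$ starts at the initial vertex of $W_j$.
\end{itemize}
\end{claim}

\begin{proof}
We first treat one block $X$ of $P$. Deleting the heavy gaps from the subpath of $P$ on $X$ leaves subpaths $Q_1,\dots,Q_q$, in this order. Let $a_i$ and $b_i$ be the first and last vertices of $Q_i$. Define a bipartite graph $\Gamma$ on the $2q$ symbols $a_1,\dots,a_q,b_1,\dots,b_q$ by joining $a_i$ to $b_j$ if $D\langle B(P)\cap X\rangle$ has an $(a_i,b_j)$-path.

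Each $a_ib_i$ is an edge of $\Gamma$, and an arc from $Q_i$ to $Q_j$ gives the edge $a_ib_j$. The part of $Z_P$ in $X$ joins $a_1$ to $b_q$ and has all its vertices in $Q_1\cup\dots\cup Q_q$. Hence $\Gamma$ has a path from $a_1$ to $b_q$. Let
\[
a_{i_0}\,b_{j_1}\,a_{i_1}\,b_{j_2}\cdots a_{i_r}\,b_{j_{r+1}},\qquad i_0=1,\quad j_{r+1}=q,
\]
be a shortest one. In $D\langle B(P)\cap X\rangle$, choose an $(a_{i_h},b_{j_h})$-path $W_h$ for each $h\in[r]$ and an $(a_{i_h},b_{j_{h+1}})$-path $L_h$ for each $h\in\{0,\dots,r\}$.

If $W_h$ met $W_{h'}$ for some $h<h'$, then $a_{i_{h'}}b_{j_h}$ would be an edge of $\Gamma$, and the chosen path would not be shortest. So $W_1,\dots,W_r$ are disjoint. For $h\in[r]$, we have $i_h\ne1$ and $j_h\ne q$. Thus $a_{i_h}$ directly follows a heavy gap in $X$, and $b_{j_h}$ directly precedes a heavy gap in $X$. This gives (b). Also $r\le q-1$, which is the number of heavy gaps in $X$.

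Do this for every block. For each two consecutive blocks, join the last path $L_h$ of the earlier block to the first path $L_0$ of the later block by the arc of $P$ between them. After renumbering, the paths satisfy (a), (b) and (c), and $p$ is at most the number of gaps of $P$.
\end{proof}

We call $W_1,\dots,W_p$ the {\bf links} of $P$ and $L_0,\dots,L_p$ the {\bf runs} of $P$. Runs may intersect each other and the links of the same track. By Claim~\ref{cl:full} and the pigeonhole principle, each family $\mathcal P_i$ contains $c$ selected tracks with the same number $p_i$ of links. From now on we consider only these tracks, and call them {\bf kept}. The set $B$ is unchanged.

\begin{claim}\label{cl:cycles}
There is a collection $\mathcal C$ of disjoint cycles in $D$ such that every link of a kept track is a subpath of one of them, and the only vertices of $B$ on these cycles are the vertices of those links.
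\end{claim}

\begin{proof}
Let $r\le kc\ell\le\ell K$ be the number of links of kept tracks. Claim~\ref{cl:links}(b) assigns an exit and an entrance to each link. Since the links are disjoint, distinct links receive distinct exits and distinct entrances. By \eqref{eq:disjoint}, these $2r$ paths are pairwise disjoint. Let $A^+$ be the set of first vertices of the $r$ exits, and let $A^-$ be the set of last vertices of the $r$ entrances.

Let $Z$ be any set of fewer than $r$ vertices. Then for some link, $Z$ meets neither its exit nor its entrance. By Claim~\ref{cl:return}, the digraph $D-(B\cup Z)$ has a path from $A^+$ to $A^-$. So by Theorem~\ref{thm:menger}, there are $r$ disjoint paths from $A^+$ to $A^-$ in $D-B$. Add to them the links, the arc from each entrance to its link, and the arc from each link to its exit. The result is the required collection of cycles.
\end{proof}

\noindent\textbf{Choosing the routes.}
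For $i\in[k]$ and $j\in[p_i]$, the {\bf class} $(i,j)$ consists of the $j$-th links of the $c$ kept tracks of $\mathcal P_i$. Take the cycles of $\mathcal C$ that contain a link of this class, and delete the links of the class from them. This leaves $c$ disjoint paths, which we call the {\bf segments} of class $(i,j)$. Each segment starts just after the $j$-th link of some kept track $P\in\mathcal P_i$ and ends just before the $j$-th link of some kept track $\pi_{ij}(P)\in\mathcal P_i$. The map $\pi_{ij}$ is a permutation.

Let $P^0$ be a kept track of $\mathcal P_i$, and put $P^j=\pi_{ij}(P^{j-1})$ for $j\in[p_i]$. The {\bf route} of $P^0$ begins with the run $L_0$ of $P^0$. Then, for $j=1,\dots,p_i$ in turn, it follows the segment of class $(i,j)$ that starts just after the link $W_j$ of $P^{j-1}$, and after that the run $L_j$ of $P^j$. By Claim~\ref{cl:links}(c), this is a walk from the initial vertex of $P^0$ to the terminal vertex of $P^{p_i}$. The family $\mathcal P_i$ has $c$ routes. As the maps $\pi_{ij}$ are permutations, each run and each segment belonging to $\mathcal P_i$ is used as a piece of exactly one of them.

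\begin{claim}\label{cl:conflicts}
For distinct $i,i'\in[k]$, there are at most $6c\ell^3$ pairs consisting of a route of $\mathcal P_i$ and a route of $\mathcal P_{i'}$ that intersect.
\end{claim}

\begin{proof}
It suffices to count the intersecting pairs of pieces. Runs of different tracks are disjoint by \eqref{eq:disjoint}.

A run of a kept track $P\in\mathcal P_i$ can meet $\mathcal C$ only in the links of $P$, of which there are at most $\ell$. Each of these links meets at most one segment of each class $(i',j')$. So the run meets at most $\ell^2$ segments belonging to $\mathcal P_{i'}$. The same holds with $i$ and $i'$ exchanged, and each family has at most $c(\ell+1)$ runs. This gives at most $2c(\ell+1)\ell^2$ intersecting pairs consisting of a run and a segment.

If two subpaths of a cycle intersect, then one of them contains the initial vertex of the other. The segments of one class are disjoint, so two classes give at most $2c$ intersecting pairs of segments. This gives at most $2c\ell^2$ further pairs. The total is at most $2c\ell^2(\ell+2)\le6c\ell^3$.
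\end{proof}

Now choose one route of each family uniformly and independently at random. By Claim~\ref{cl:conflicts}, the probability that some two chosen routes intersect is at most
\[
\binom k2\frac{6c\ell^3}{c^2}=\frac{k-1}{k}<1 .
\]
Hence there are $k$ pairwise disjoint routes, one for each family. Each of them contains a path with the same ends, and these are the required paths $R_1,\dots,R_k$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}}\label{sec:derive}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Let $D'$ be obtained from $D$ by deleting all terminals. If $s_it_i$ is an arc, then we use it as $R_i$ and disregard the $i$-th pair. Since $f$ is increasing in $k$, we may assume that there is no such arc.

For each $i$, take $f(k,\ell)$ internally disjoint $(s_i,t_i)$-paths that avoid the other terminals, and delete their ends. This leaves $f(k,\ell)$ disjoint paths in $D'$. Replace each of them by a shortest path with the same ends inside its own vertex set, and let $\mathcal P_i$ be the resulting family of minimal paths. For $P\in\mathcal P_i$, a shortest path between the ends of $P$ in $UG(D\langle V(P)\rangle)$ is an induced path of $UG(D)$. So it has length at most $\ell$, and $P$ is $\ell$-compact.

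Theorem~\ref{thm:compact} gives $k$ disjoint paths in $D'$, of which the $i$-th goes from an out-neighbour of $s_i$ to an in-neighbour of $t_i$. Adding the terminals yields a linkage. Finally, if $D$ is $(f(k,\ell)+2k)$-strong, then $\kappa_i\ge f(k,\ell)$ for every choice of terminals, by Menger's theorem. \qed

\vspace{3mm}
\noindent\textbf{Proof of Theorem \ref{thm:dichotomy}.}
Let $h=|V(H)|$. If $H$ is a linear forest, then it is an induced subgraph of every path of length at least $2h$. So Theorem~\ref{thm:main} applies to all $H$-free digraphs with $\ell=2h$.

Suppose that $H$ is not a linear forest, and let $N$ be arbitrary. If $H$ has a cycle, then the digraph $D_1$ of Proposition~\ref{prop:grid} is $H$-free. Otherwise $H$ is a forest with a vertex of degree at least $3$. Then $H$ has an induced claw, and $D_2$ is $H$-free. In both cases there is an $H$-free digraph with terminals that satisfy $\kappa_1,\kappa_2\ge N$ and have no linkage. \qed

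\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:dichotomy} is exact as to the classes, but we do not expect the function $f$ to be close to optimal. For split digraphs it gives $O(k^{21})$, and it does not recover the sharp constants of Theorem~\ref{thm:known}. For highly strong digraphs of bounded independence number, the linear bound of \cite{ZG} is better than ours. It would be interesting to have a linear bound under the local hypothesis.

\begin{problem}
Is there, for every $\ell$, a constant $C_\ell$ such that Theorem~\ref{thm:main} holds with $C_\ell\,k$ in place of $f(k,\ell)$?
\end{problem}

We have treated classes defined by one forbidden induced subgraph, and we have not been able to characterize all locally $k$-linked hereditary classes. The examples in Proposition~\ref{prop:grid} have large grids as induced minors, and these may be the only obstruction. The following problem is open even for digraphs whose underlying graph is chordal, which form a natural extension of split digraphs.

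\begin{problem}
Fix $r$. Is the class of digraphs whose underlying graph does not have the $r\times r$ grid as an induced minor locally $k$-linked for every $k$?
\end{problem}

If the local hypothesis is replaced by high strong connectivity, then Theorem~\ref{thm:main} still gives $k$-linkedness for linear forests. The examples in Proposition~\ref{prop:grid} are not strong, so they say nothing about the remaining graphs $H$.

\begin{problem}
For which graphs $H$ is there a function $f_H$ such that every $f_H(k)$-strong $H$-free digraph is $k$-linked? In particular, does such a function exist when $H$ is the claw?
\end{problem}

\end{document}
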